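\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The cylindrical contact homology of all sutured contact solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cylindrical contact homology of every contact structure on a solid torus with $2n$ parallel sutures of any non-meridional slope. The usual theory is defined exactly when the contact structure is universally tight. It is then given by counting regions in a chord diagram, and it freely generates the contact homology algebra. For every other contact structure, the theory with coefficients in the algebra of contractible orbits vanishes, and the contact homology algebra is not free.
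\end{abstract}

\maketitle

\section{Introduction}

Contact homology \cite{EGH} is built from closed Reeb orbits and from genus zero holomorphic curves with one positive end. Its cylindrical version uses only the curves with one negative end, and is available when there are no contractible orbits of low index. Colin, Ghiggini, Honda and Hutchings \cite{CGHH} extended both theories to sutured manifolds.

For solid tori, Golovko computed the cylindrical theory when all dividing arcs on a meridian disk are boundary-parallel. Longitudinal sutures are treated in \cite{Go1}, where the full algebra is also computed, and the other slopes in \cite{Go2}. Vaugon \cite{Va} used bypass attachments to treat a larger, but still restricted, family of dividing sets for longitudinal sutures. Here we remove all restrictions on the contact structure.

Let $M=S^1\times D^2$ and identify $H_1(M;\Z)$ with $\Z$. Let $\Gamma$ consist of $2n$ parallel curves of class $\pm(-l,k)$, where $(1,0)$ is the meridian, $(0,1)$ is the longitude, $n,k\ge 1$ and $(k,l)=1$. No other suture carries a tight contact structure.

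For tight $\xi$, consider a convex meridian disk whose Legendrian boundary meets $\Gamma$ in $2nk$ points. Its dividing set $K$ is a diagram of $nk$ disjoint chords, and the complementary regions carry signs. We call $K$ \emph{symmetric} if it is invariant under the shift of its endpoints by $2n$ places. By Proposition~\ref{classification}, this happens exactly when $\xi$ is universally tight. The shift then generates an action of $\Z/k$, and we set
\[
m_\pm=\text{the number of $\Z/k$-orbits of regions of sign $\pm$}.
\]
If $k\ge2$, exactly one region is fixed. We call it the \emph{central region} and write $\epsilon$ for its sign.

Below, $\{x\}$ denotes the fractional part of $x$. The degree, the algebra $HC^{contr}$ of contractible orbits, and the cylindrical theory with coefficients are described in Section~\ref{reviewch}.

\begin{theorem}\label{main}
Let $(M,\Gamma,\xi)$ be a sutured contact solid torus as above, with $\xi$ arbitrary.
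\begin{itemize}
\item[(1)] If $\xi$ is universally tight, then it has a nondegenerate adapted contact form without contractible Reeb orbits, and
\[
HC^{cyl,h}(M,\Gamma,\xi)\simeq
\begin{cases}
\Q^{\,n-m_\pm}\text{ in degree }-1, & k\mid h,\ \pm h>0;\\
\Q\text{ in degree }-2\{-|h|l/k\}, & k\nmid h,\ \epsilon h>0;\\
0,&\text{otherwise.}
\end{cases}
\]
\item[(2)] If $\xi$ is not universally tight, then $HC^{contr}(M,\Gamma,\xi)=0$, and the cylindrical theory with coefficients vanishes in every class $h\ne0$. Every nondegenerate adapted form has a contractible orbit of Conley--Zehnder index $2$ which bounds a nonzero algebraic number of holomorphic planes.
\end{itemize}
\end{theorem}

The main theorem of \cite{Go2} is the case $m_+=1$, $m_-=n$, $\epsilon=+$ of part (1). For $k\geq 2$ there are $\binom{2n}{n}$ symmetric diagrams, and only two of them consist of boundary-parallel chords. Part (2) shows that part (1) covers the whole range in which the usual cylindrical theory is defined.

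\begin{theorem}\label{algebra}
If $\xi$ is universally tight, then the contact homology algebra $HC(M,\Gamma,\xi)$ is the free graded-commutative algebra on $\bigoplus_h HC^{cyl,h}(M,\Gamma,\xi)$. Conversely, if $HC(M,\Gamma,\xi)$ is free on homogeneous generators, then $\xi$ is universally tight.
\end{theorem}

We do not compute the full algebra of a virtually overtwisted solid torus; about that algebra we prove only that it is not free.

For part (1) we use circle-invariant contact forms, following Lutz \cite{Lu} and Giroux \cite{Gi3}. The local model in each region is a variant of the one in \cite{Go2}, which comes from Cotton-Clay \cite{CC}. We use it with both signs of a parameter, and comparing the two complexes makes it unnecessary to count any cylinders. For part (2) we show that a change of sign between basic slices produces a shortest contractible orbit which bounds exactly one plane. This strategy was used for overtwisted structures by Eliashberg and Yau \cite{Yau}. Explicit planes in symmetric tubes appear in Wendl's work \cite{We1}, and our confinement argument is a form of the blocking argument of \cite{CGH}. Hofer's theorem \cite{Hof} is the classical source of contractible orbits in virtually overtwisted manifolds.

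\section{Background}

This section fixes conventions and states the results that we quote. Contact structures are positive and cooriented.

\subsection{Review of sutured contact manifolds}

The boundary of a sutured contact $3$-manifold is $R_+\cup R_-\cup([-1,1]\times\Gamma)$. An \emph{adapted} contact form $\alpha$ makes $R_\pm$ into Liouville domains, and its Reeb flow enters along $R_-$ and leaves along $R_+$. On a collar $[-1,0]\times[-1,1]\times\Gamma$ with coordinates $(\sigma,t,\cdot)$ it equals $C\,dt+e^\sigma\beta_0$, where $C>0$ and $\beta_0$ is a volume form on $\Gamma$. Positive constant multiples of adapted forms are adapted.

Rounding the corners gives a convex boundary with dividing set $\Gamma$, and this operation can be reversed \cite[Section 4]{CGHH}. We pass freely between the two descriptions, and consider contact structures up to isotopy through structures with such a boundary.

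The manifold has a completion $M^*$, all of whose closed Reeb orbits lie in $M$. For almost complex structures $J$ on $\R\times M^*$ which are \emph{tailored} in the sense of \cite{CGHH}, holomorphic curves with fixed asymptotics project into a compact set, and SFT compactness holds. Away from $\partial M$, a tailored $J$ may be any almost complex structure adapted to $\alpha$.

\subsection{Review of contact homology}\label{reviewch}

For nondegenerate $\alpha$, let $\fA$ be the free graded-commutative $\Q$-algebra on the good Reeb orbits, where the parity of $\gamma$ is that of $\mu(\gamma)-1$ and $\mu$ is the Conley--Zehnder index. The differential $\partial$ counts index one curves of genus zero with one positive end, and it preserves the class in $H_1(M)$. Its homology is $HC(M,\Gamma,\xi)$.

Let $I\subset\fA$ be the differential ideal generated by the noncontractible orbits, and put
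\[
\fA^{contr}=\fA/I,\qquad HC^{contr}=H(\fA^{contr}).
\]
For $h\neq0$, the \emph{cylindrical theory with coefficients} is the homology of the class $h$ part of $I/I^2$; see \cite{EGH} and \cite[Section 1]{Pa}. It is a unital module over $HC^{contr}$. If there are no contractible orbits, it is the usual group $HC^{cyl,h}$, the homology of the linear part of $\partial$. The customary hypothesis for defining $HC^{cyl}$, used in \cite{Go2}, is that no contractible orbit has $\mu-1\in\{-1,0,1\}$.

Let $\tau$ be a trivialization of $\xi$ over $M$. Along a suture, $\xi$ is also framed by $\partial_\sigma$. Let $w$ be the winding number of this framing relative to $\tau$, where the suture is traversed so as to have class $+k$. We define
\begin{equation}\label{degree}
\deg\gamma=\mu_\tau(\gamma)-1-\frac{2w}{k}[\gamma]\in\Q .
\end{equation}
This does not depend on $\tau$, and $\partial$ lowers it by one.

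As in \cite{CGHH,Go2}, we use the perturbation theory of the closed case, with the compactness theorem of \cite{CGHH} in place of the closed one. That theory is now provided by Pardon \cite{Pa}; see also \cite{BH}. We need the following properties.

\begin{fact}[\cite{CGHH,Pa}]\label{invariance}
The count of a compactified moduli space is zero if the space is empty, and is the ordinary count if the space is regular. The algebras $\fA$ of two nondegenerate adapted forms for $\xi$ are related by morphisms which preserve class, degree and parity, and which induce isomorphisms of all the homologies above.
\end{fact}

\begin{fact}\label{energy}
Write $\mathcal A(\gamma)=\int_\gamma\alpha$. The $d\alpha$-area of a connected curve from $\gamma$ to $\gamma_1,\dots,\gamma_j$ is $\mathcal A(\gamma)-\sum\mathcal A(\gamma_i)\geq0$. It vanishes only for branched covers of trivial cylinders; on any other curve, $d\alpha$ is positive on a dense open set. Branched covers of trivial cylinders contribute zero to $\partial$ \cite{Fa}.
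\end{fact}

We will need Fabert's theorem only for pairs of pants over a positive hyperbolic orbit. These form a closed $1$-manifold with an obstruction bundle of rank one, whose Euler number is zero.

\subsection{Review of tight solid tori}

Let $D$ be a disk and $\rho$ an orientation-preserving diffeomorphism of $D$ of finite order. Put
\[
D\times_\rho S^1=(D\times\R)\big/\big((x,z+1)\sim(\rho x,z)\big).
\]
A contact structure on this solid torus is \emph{invariant} if it is the kernel of $f\,dz+\lambda$, where $f$ is a $\rho$-invariant function and $\lambda$ a $\rho$-invariant $1$-form on $D$. The contact condition is
\begin{equation}\label{contact}
f\,d\lambda+\lambda\wedge df>0 .
\end{equation}
Where $f\neq0$, it says that $\nu=\lambda/f$ satisfies $d\nu>0$. We call $f^{-1}(0)\subset D$ the \emph{zero set}, and the orbits of $\partial_z$ the \emph{fibers}.

\begin{lemma}[\cite{Lu}]\label{lutz}
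Two invariant contact structures which agree near the boundary, and whose functions $f$ have the same sign at every point, are isotopic relative to the boundary.
\end{lemma}

\begin{proof}
By \eqref{contact}, both functions vanish transversely, so we may rescale to make them equal. Then \eqref{contact} is a convex condition on $\lambda$, and Gray's theorem applies.
\end{proof}

The \emph{diagram} of a convex meridian disk is its dividing set, with the endpoints labelled by the arcs into which $\Gamma$ cuts the boundary of the disk. We always take this boundary to be Legendrian and to meet $\Gamma$ minimally. We orient the disk so that it meets the class $1$ positively. Two tight structures with a common diagram are isotopic, by Giroux's flexibility theorem \cite{Gi1} and the uniqueness of the tight ball \cite{El2}.

\begin{theorem}[\cite{Gi2,Ho1,Ho2}]\label{longitudinal}
Suppose the sutures are longitudinal, and label the endpoints of chords by the annuli of $\partial M\setminus\Gamma$. Then all convex meridian disks of a tight contact structure have the same diagram. An invariant contact structure on $D\times S^1$ whose sutures are fibers, and whose zero set is a chord diagram $K$, is tight and has diagram $K$.
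\end{theorem}

A \emph{basic slice} is a thickened torus with contact form $\pm(\cos\psi\,dx+\sin\psi\,dy)$, where $\psi$ runs over an interval of length less than $\pi$. The two boundary slopes form an integral basis, and each boundary torus is perturbed to be convex with two dividing curves. For given slopes there are two basic slices, distinguished by the sign.

\begin{theorem}[\cite{Ho1,Ho3}]\label{factorization}
If $\xi$ is tight, there are concentric solid tori $V_0\subset\dots\subset V_j\subset M$ with the following properties.
\begin{itemize}
\item[(1)] Each $\partial V_i$ is convex, with two dividing curves of class $\pm k_i$ in $H_1(M)$, and $1=k_0<\dots<k_j=k$.
\item[(2)] Each $V_{i+1}\setminus V_i$ is a basic slice. Every choice of signs for these slices gives a tight $V_i$, and $V_i$ is universally tight if and only if the signs of its $i$ slices agree.
\item[(3)] The layer $M\setminus V_j$ is nonrotative. It is invariant under a circle action whose orbits are parallel to the sutures.
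\end{itemize}
\end{theorem}

The factorization need not be unique \cite{Ho3}; we use only its existence.

\section{Construction}

We first build a model for each universally tight structure and list its Reeb orbits. We then build the contact forms needed for the remaining structures.

\subsection{Invariant solid tori}

Let $K$ be a symmetric diagram. To a region $P$ of sign $s$ with $q$ chords on its boundary, we associate the $4q$-gon
\[
D_P=\{\zeta\in\mathbb C:\ -1\le\operatorname{Re}\zeta^q\le3,\ |\operatorname{Im}\zeta^q|\le1\}.
\]
Define real functions $f_0$ and $t$ on $D_P$ by
\[
f_0-it=s(1+\zeta^q).
\]
The polygon has $q$ sides on which $f_0=0$. Assign them, in cyclic order, to the chords of $P$. Glue the polygons along these sides as prescribed by $K$, identifying points with equal $t$. The result is a disk $D$ with corners, in which $f_0^{-1}(0)=K$. Away from the centers $\zeta=0$, the pair $(t,f_0)$ is an oriented coordinate system.

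The rotation of $K$ through $-2\pi l/k$ induces a diffeomorphism $\rho$ of $D$ of order $k$. It permutes the polygons, acting on their coordinates by $q$-th roots of unity, and preserves $f_0$ and $t$. For $k\geq2$ it acts on the central polygon by $\zeta\mapsto e^{-2\pi il/k}\zeta$, and its only fixed point is the center of that polygon. Let $M_K=D\times_\rho S^1$.

Write $\zeta=re^{i\theta}$. In each polygon choose a cutoff function $\chi(r)$ which equals $1$ near $0$ and is supported in $r^q<1/4$. All such choices will depend only on $q$. Put
\[
\alpha_0=f_0\,dz+dt+\kappa f_0\,\chi(r)r^2d\theta .
\]
The left side of \eqref{contact} is $dt\wedge df_0+\kappa f_0^2\,d(\chi r^2d\theta)$, which is positive for small $\kappa>0$. Let $\xi_K=\ker\alpha_0$.

Near the boundary, and wherever $|f_0|\geq 4/e$, we have $\alpha_0=dt+f_0\,dz$. Hence $\alpha_0$ is adapted, with $R_\pm=\{t=\pm1\}$ and $\sigma=\log(|f_0|/4)$. The sutures are the fibers with $|f_0|=4$ and $t=0$. There are $2n$ of them, of class $\pm(-l,k)$.

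\begin{proposition}\label{classification}
Let $\xi$ be a tight contact structure on $(M,\Gamma)$, and let $K$ be the diagram of a convex meridian disk. Then $\xi$ is universally tight if and only if $K$ is symmetric. In that case $K$ does not depend on the disk, and $\xi$ is isotopic to $\xi_K$.
\end{proposition}

\begin{proof}
Suppose $\xi$ is universally tight. The $k$-fold cover is then tight and has $2nk$ longitudinal sutures. By Theorem~\ref{longitudinal}, all lifts of all convex meridian disks have the same diagram. A generator of the deck group shifts the boundary annuli by $2nl$ places. Since $(k,l)=1$, the diagram $K$ is symmetric, and it is independent of the disk.

Suppose $K$ is symmetric. Every cover of $M_K$ of degree divisible by $k$ is a product $D\times S^1$ with an invariant structure whose zero set is $K$. By Theorem~\ref{longitudinal} it is tight with diagram $K$. Thus $\xi_K$ is universally tight with diagram $K$, and so it is isotopic to $\xi$.
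\end{proof}

\subsection{Reeb orbits}

In each polygon choose a function $A(r)$ with $A'>0$ for $r>0$, equal to $r^{q+2}$ near $0$ and to $r^q$ for $r^q\geq1/4$. Choose a cutoff function $\psi(r)$ which equals $1$ near $0$ and is supported where $A=r^{q+2}$. For small $\eta\ne0$, put
\[
F=A(r)\cos q\theta+\eta\,\psi(r)r^2,\qquad f=s(1+F),\qquad \alpha_\eta=\frac{f}{f_0}\,\alpha_0 .
\]
This is an adapted form for $\xi_K$, and it equals $dt+f_0\,dz$ outside the disks $r^q\le1/4$.

The function $A(r)\cos q\theta$ has no critical points with $r>0$. So for small $\eta$ the critical points of $F$ lie where $F=r^{q+2}\cos q\theta+\eta r^2$. They are the center, which is a nondegenerate extremum with $F=0$, and $q$ nondegenerate saddles, given by
\[
r=r_*=\Big(\frac{2|\eta|}{q+2}\Big)^{1/q},\qquad \cos q\theta=-\operatorname{sign}\eta .
\]
At the saddles $F$ takes the value $F_*=\frac{q}{q+2}\eta r_*^2$. The fibers over critical points will be called \emph{critical fibers}.

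\begin{lemma}\label{orbits}
Fix $N$ and a sign for $\eta$. If $|\eta|$ is small and generic, a small rescaling of $\alpha_\eta$, supported over the disks $r\le r_*$, is a nondegenerate adapted form $\alpha$ with the following properties.
\begin{itemize}
\item[(1)] Every closed orbit lies over one of the disks $r\le r_*$. Its class is nonzero and has the sign of the corresponding region.
\item[(2)] The closed orbits of class $h$ with $|h|\le N$ are the iterates of critical fibers in those classes, and their actions are $|f|\cdot|h|$.
\item[(3)] For each sign $s$, the saddles give $n$ positive hyperbolic orbits of class $sk$, and the centers give $m_s$ elliptic orbits. The elliptic orbits have class $sk$, except that for $k\ge2$ the one over the central region has class $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f=\alpha_\eta(\partial_z)$ is constant along the Reeb flow. Where $f=0$ the Reeb field is $\partial_t$. Elsewhere $\alpha_\eta=f(dz+\nu)$, with $\nu$ independent of $\eta$, and the Reeb field is
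\begin{equation}\label{reeb}
R=X+\big(1/f-\nu(X)\big)\partial_z,\qquad i_Xd\nu=-d(1/f).
\end{equation}
So a closed orbit lies over a critical point or over a closed regular level curve $C$ of some $F$.

We claim that $C$ lies in the disk $r<r_*$. Assume $\eta>0$; the other case follows by considering $-F$. The curve $C$ encloses a local extremum, so it surrounds the center and crosses every ray. On a ray with $\cos q\theta=-1$ we have $F\le F_*$, with equality only at the saddle. Hence $F<F_*$ on $C$. On the circle $r=r_*$ we have $F\ge F_*$, so $C$ misses this circle. On a ray with $\cos q\theta=1$ the function $F$ is increasing, so $C$ crosses that ray inside the circle. This proves the claim.

On the disk $r\le r_*$, the function $F$ is $O(\eta)$ in the $C^2$-norm, so $X$ is $O(\eta)$ in the $C^1$-norm. By \eqref{reeb}, $1/2<s\,dz(R)<2$ there, which gives (1) for $\alpha_\eta$. A nonconstant periodic orbit of a vector field with Lipschitz constant $L$ has period at least $2\pi/L$ \cite{Yo}. The $k$-th iterate of a Reeb orbit of class $h$ projects to a periodic orbit of $X$ of period at most $2k|h|$. This gives (2) for small $|\eta|$.

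The regions of sign $s$ contain $nk$ saddles in total, one for each chord, and $\rho$ permutes them freely. The linearized flow along a critical fiber is that of $X$. At a center it is a rotation whose speed is a nonzero multiple of $\eta$, so for generic $\eta$ all iterates are nondegenerate and elliptic. This gives (3).

The only degenerate orbits therefore lie in the open invariant set filled by the tori over closed level curves. Multiply $\alpha_\eta$ by a generic function, $C^\infty$-close to $1$, which equals $1$ outside this set. The new form is nondegenerate. The set remains invariant, and $dz(R)$ keeps its sign on it. No new orbit with $|h|\le N$ appears: such orbits have bounded period, so they would accumulate on an iterate of a critical fiber, which is nondegenerate and persists.
\end{proof}

\begin{lemma}\label{degrees}
Let $\alpha$ be as in Lemma~\ref{orbits}, with $|\eta|$ small. An orbit of class $h$ with $|h|\le N$ is good, and its degree is
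\begin{itemize}
\item $-1$, if it lies over a saddle;
\item $0$ for $\eta<0$ and $-2$ for $\eta>0$, if it lies over a center and $k\mid h$;
\item $-2\{-|h|l/k\}$, if it lies over the center of the central region and $k\nmid h$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterates of elliptic and of positive hyperbolic orbits are good. On the $k$-fold cover of $M_K$, the plane field $\xi_K$ has a $z$-invariant trivialization, which along the sutures is homotopic to the framing by $\partial_\sigma$. It therefore winds $w$ times relative to $\tau$ along every fiber of the cover. If $k\mid h$, then \eqref{degree} says that $\deg=\mu-1$, where $\mu$ is computed in the invariant trivialization. For a saddle, $\mu=0$.

At a center, $1/f=s(1-\eta r^2)+O(r^3)$, and the orientation of $\xi_K$ is $s$ times that of $D$. By \eqref{reeb}, the linearized flow turns $\xi_K$ through $\delta=-c\eta$ full turns per unit of $|z|$, where $c>0$. We may assume $N|\delta|<1/k$. For $k\mid h$ we get $\deg=2\lfloor |h|\delta\rfloor$, as claimed.

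Finally let $\vartheta$ be the rotation number, relative to $\tau$, of the simple orbit over the central region. Its $k$-th iterate shows that $\vartheta=\delta+\epsilon w/k$. Its return map is the composition of $\rho^\epsilon$ with the slow rotation, so $\vartheta-\delta\equiv-l/k \pmod 1$. For $k\nmid h$ we obtain
\[
\deg=2\lfloor |h|\vartheta\rfloor-2|h|(\vartheta-\delta)=-2\{|h|(\vartheta-\delta)\}=-2\{-|h|l/k\}.\qedhere
\]
\end{proof}

\subsection{Pockets}

The following configuration will be found in every contact solid torus which is not universally tight.

\begin{definition}
A \emph{pocket} in $(M,\xi)$ is a solid torus $U=D^2\times_\rho S^1$ in the interior of $M$ such that:
\begin{itemize}
\item $\pi_1(U)\to\pi_1(M)$ is an isomorphism, and $\rho$ is a rotation of order $p\ge2$;
\item $\xi|_U$ is invariant, and its zero set consists of $p$ circles in the interior of $D^2$, which bound disjoint disks permuted cyclically by $\rho$.
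\end{itemize}
\end{definition}

\begin{lemma}\label{pocketform}
Suppose $\xi$ has a pocket. After an isotopy, $\xi$ has an adapted form $\alpha$ for which there is a solid torus $B\subset M$ with the following properties.
\begin{itemize}
\item[(1)] The core of $B$ is noncontractible in $M$.
\item[(2)] In coordinates $r\le2$, $\phi\in\R/\Z$, $z\in\R/p\Z$ on $B$, we have
\[
\alpha=f(r)\,dz-G(r)\,d\phi .
\]
Here $f=-1$ and $G=r^2$ near $r=0$. Moreover $G>0$ on $(0,2]$, $G'>0$ on $(0,1)$, $G'<0$ on $(1,2]$, and $G''(1)<0$.
\item[(3)] The orbits of action at most $G(1)+1$ which are contractible in $M$ are exactly the meridians of the torus $r=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Reversing both $z$ and the orientation of $D^2$ if necessary, we may assume that $f>0$ outside the $p$ disks. Enlarge these disks slightly to disjoint disks $B_1,\dots,B_p$ permuted by $\rho$. Give them polar coordinates $r\le2$, $\phi\in\R/\Z$, preserved by $\rho$, in which the zero set is $r=1$. Let $B$ be the solid torus over them; its core has class $\pm p$. Let $D'\subset\operatorname{int} D^2$ be a round disk containing all $B_i$ in its interior, and let $C$ be a thin round annulus adjacent to $D'$ on the outside. Fix a large number $a>4$. We define a new invariant form on $U$ in four steps.

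\emph{Over the $B_i$.} Choose $G$ as in (2), with $G(1)=a+1$ and $G(2)=a$. Condition \eqref{contact} becomes $(f/G)'>0$. We can therefore choose $f$ equal to $-1$ near $0$, equal to $1$ near $2$, and vanishing only at $r=1$.

\emph{Over $C$.} In polar coordinates $(r,\phi)$ on $D^2$, take $dz-H(r)\,d\phi$, where $H'<0$ and $H$ decreases from $pa-1$ to $pa-2$.

\emph{Over $\Sigma=D'\setminus\bigcup \operatorname{int} B_i$.} Take $dz+\nu$, where $d\nu>0$ and $\nu$ matches the forms already chosen near $\partial\Sigma$. This is possible because $\int_{\partial\Sigma}\nu=(1-pa)+pa>0$.

\emph{Over the remaining annulus.} Extend $\nu$ with $d\nu>0$ so that it equals the original $\lambda/f$ near $\partial D^2$. This is possible once $\int_{\partial D^2}\lambda/f>2-pa$, which holds for large $a$.

Averaging makes these choices $\rho$-invariant. By Lemma~\ref{lutz}, the resulting contact structure is isotopic to $\xi$.

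Let $O$ be the closure of the complement in $M$ of the solid torus over $D'\cup C$. Extend the form over $O$, starting from its inner boundary, to a form for this contact structure which is adapted at $\partial M$. Multiply it on $O$ by a large constant $\Lambda$, and over $C$ by a function $Q(r)\geq1$ which interpolates between $1$ and $\Lambda$. Call the result $\alpha$.

The tori separating the four pieces are invariant under the Reeb flow, so we can check (3) on each piece.
\begin{itemize}
\item In $O$, every closed orbit has action greater than $a+2$ when $\Lambda$ is large.
\item Over $\Sigma$, the Reeb field is $\partial_z$, so no orbit is contractible.
\item Over $C$, the flow is linear on each torus. A contractible orbit is a multiple of a meridian, so its action is at least $QH\geq pa-2>a+2$. This is where we use $p\geq2$.
\item In $B$, the flow is again linear on tori, and $dz(R)$ vanishes exactly at $r=1$. There the simple orbits are meridians of action $a+1$.\qedhere
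\end{itemize}
\end{proof}

\section{Calculation}

We treat the cylindrical theory and the algebra of $\xi_K$ first, and then turn to the other contact structures.

\subsection{Cylindrical contact homology}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
By Proposition~\ref{classification} we may take $\xi=\xi_K$. The forms of Lemma~\ref{orbits} have no contractible orbits. Fix $h\ne0$, with sign $s$, and take $N\ge|h|$.

If $k\nmid h$, the complex in class $h$ has one generator when $s=\epsilon$ and none otherwise. Lemma~\ref{degrees} gives its degree.

If $k\mid h$, Lemmas~\ref{orbits} and~\ref{degrees} show that the ranks of the chain groups in class $h$ are as follows.
\[
\begin{array}{c|ccc}
\text{degree} & 0 & -1 & -2\\ \hline
\eta<0 & m_s & n & 0\\
\eta>0 & 0 & n & m_s
\end{array}
\]
By Fact~\ref{invariance}, both rows compute the same graded group. That group is therefore concentrated in degree $-1$, and the Euler characteristic shows that its rank is $n-m_s$.
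\end{proof}

\subsection{The contact homology algebra}

In this subsection $\alpha$ is a form as in Lemma~\ref{orbits}. The functions $f_0$ and $t$ and the closed form $dz$ extend to $M_K^*$, and $\alpha=dt+f_0\,dz$ wherever $|f_0|\le1/2$.

\begin{lemma}\label{barrier}
All ends of a connected holomorphic curve with one positive end lie in the same component of $\{f_0\neq0\}\subset M_K^*$.
\end{lemma}

\begin{proof}
Let $Z$ be a component which does not contain the positive end, and let $\gamma_1,\dots,\gamma_j$ be the negative ends in $Z$. For a small regular value $c>0$, let $S$ be the part of the curve lying over $Z\cap\{|f_0|\ge c\}$. Along $\partial S$ we have $\alpha=dt\pm c\,dz$. Also $\int_{\partial S}dz=\sum[\gamma_i]$, because $dz$ is closed. Stokes' theorem gives
\[
0\le\int_Sd\alpha=\pm c\sum_i[\gamma_i]-\sum_i\mathcal A(\gamma_i).
\]
Letting $c\to0$ shows that $j=0$.
\end{proof}

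The lemma applies to each component of a holomorphic building. Hence
\begin{equation}\label{splitting}
\fA=\fA_+\otimes\fA_-
\end{equation}
as differential algebras, where $\fA_\pm$ is generated by the orbits whose class has sign $\pm$.

\begin{lemma}\label{lifting}
Every element of $HC^{cyl,h}$ is represented by the linear part of a cycle of $\fA$.
\end{lemma}

\begin{proof}
There are no contractible orbits, so the morphisms of Fact~\ref{invariance} between our forms have no constant terms. Their linear parts induce the isomorphisms on $HC^{cyl}$. Thus, for a given $h$, it is enough to prove the lemma for one form. Take $N\ge|h|$.

If $k\mid h$, take $\eta<0$. The group $HC^{cyl,h}$ is then spanned by orbits over saddles. Since $F_*<0$, the saddles have the least value of $|f|$ among the critical points of their region. If $k\nmid h$, take $\eta>0$. The only possible generator then lies over a center, and now the center has the least value of $|f|$ among the critical points of its region.

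In either case let $\gamma$ be one of these generators, and consider a building with positive end $\gamma$. By Lemma~\ref{barrier}, its negative ends lie over the same $\rho$-orbit of regions as $\gamma$. Their classes have the same sign and add up to $h$, so they are iterates of critical fibers. By Lemma~\ref{orbits}(2), their total action is at least $\mathcal A(\gamma)$. The building therefore consists of branched covers of a trivial cylinder, and Fact~\ref{energy} gives $\partial\gamma=0$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{algebra}]
Fix one form $\alpha$, and let $W_\pm=\bigoplus_{\pm h>0}HC^{cyl,h}$. By Lemma~\ref{lifting}, we can lift a homogeneous basis of $W_\pm$ to homogeneous cycles of $\fA$. Setting the generators of the opposite sign equal to zero is a chain map, by \eqref{splitting}, so we may take these cycles in $\fA_\pm$. They define morphisms
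\[
\Phi_\pm:(\Sym W_\pm,0)\longrightarrow\fA_\pm ,
\]
where $\Sym$ denotes the free graded-commutative algebra.

Filter both sides by word length. The associated graded map is $\Sym$ applied to a quasi-isomorphism from $W_\pm$ to the corresponding half of the cylindrical complex. Over $\Q$ this is again a quasi-isomorphism. Words of class $h$ in $\fA_\pm$ have length at most $|h|$, so the filtration is finite in each class. Hence $\Phi_\pm$ is a quasi-isomorphism, and \eqref{splitting} and the K\"unneth formula finish the proof.
\end{proof}

\subsection{The remaining contact structures}

\begin{proposition}\label{vanishing}
If $\xi$ has a pocket, then $HC^{contr}(M,\Gamma,\xi)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the orbit.} Start with the form of Lemma~\ref{pocketform}. Choose a cutoff function $b(r)$ which equals $1$ near $r=1$ and is supported in $(1/2,3/2)$. Multiply the form on $B$ by
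\[
E=1-\varepsilon b(r)\cos(2\pi z/p),
\]
and continue to call it $\alpha$. It is still invariant under $Y=-\partial_\phi$. Put $g=\alpha(Y)=EG$, so that $dg=-i_Yd\alpha$.

The meridian over a point $(r,z)$ with $r>0$ is a Reeb orbit exactly when that point is critical for $g$. For small $\varepsilon>0$ the critical points are a saddle at $(1,0)$ and a maximum at $(1,p/2)$. This is the usual perturbation of a Morse--Bott circle of orbits \cite{Bo}. By Lemma~\ref{pocketform}(3), for small $\varepsilon$ these two meridians are the only contractible orbits of action at most $G(1)+1/2$.

Let $\gamma$ be the meridian over the saddle. It is the only contractible orbit of action at most $\mathcal A(\gamma)$. It is positive hyperbolic and has index $0$ in the framing $\partial_r$. This framing extends over the meridian disk with one positive zero, so $\mu(\gamma)=2$.

Choose a tailored $J$ which on $B$ is invariant under $Y$ and sends $\partial_r$ to a positive multiple of $G\partial_z+f\partial_\phi$. Near $r=0$ take the multiple to be $1/(2\pi r)$, which makes $J$ smooth along the core.

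\smallskip
\emph{Step 2: planes asymptotic to $\gamma$ stay in $B$.} Let $u$ be such a plane. Choose $r_0\in(3/2,2)$ so that $u$ is transverse to the boundary of $B'=\{r\le r_0\}$. Let $S$ be the part of the domain lying over $M^*\setminus\operatorname{int}B'$. It is a compact surface.

The map $H_1(\partial B')\to H_1(M^*\setminus\operatorname{int}B')$ is injective. Indeed, a class in its kernel dies in $M^*$, so it is a multiple of the meridian by Lemma~\ref{pocketform}(1), and the meridian has infinite order in the complement because $H_2(M^*)=0$. Therefore $u(\partial S)$ is null-homologous in $\partial B'$. The restriction of $\alpha$ to this torus is closed, so $\int_Su^*d\alpha=0$. By Fact~\ref{energy}, $S$ is empty.

\smallskip
\emph{Step 3: there is exactly one plane.} A plane asymptotic to an orbit with $\mu=2$ has Fredholm index $1$, is immersed \cite{HWZ}, and is regular by automatic transversality \cite{We2}. So these planes are isolated modulo translation. By Step 2 the circle action generated by $Y$ permutes them, and hence it preserves each of them up to translation. The translations define a homomorphism $S^1\to\R$, which must be trivial. Thus the image of each plane is invariant under $Y$.

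Away from the core, an invariant curve is tangent to $Y$ and $JY$. Write $Y=gR+Y_\xi$ with $Y_\xi\in\xi$, and let $y$ be the coordinate on the factor $\R$. Then
\[
-JY=g\,\partial_y-JY_\xi .
\]
Since $dg=-i_Yd\alpha$, the vector $-JY_\xi$ is the gradient of $g$ along $\xi$ for the metric $d\alpha(\cdot,J\cdot)$. For $r>0$, the plane field $\xi$ projects isomorphically to the $(r,z)$-annulus, giving it a metric in which $\partial_r\perp\partial_z$. So invariant curves, up to translation, correspond to gradient lines of $g$ on this annulus.

A positive end at $\gamma$ corresponds to a gradient line which converges to the saddle in forward time. As $\partial_zg=0$ along $z=0$, the two such lines are $\{z=0,\ r<1\}$ and $\{z=0,\ r>1\}$. The second leaves $B'$ and is excluded by Step 2. Along the first, $r$ and $g=r^2$ decay exponentially in backward time. Hence $y$ converges, and the curve extends across the core to a plane. This is the only plane asymptotic to $\gamma$, up to translation.

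\smallskip
\emph{Step 4: conclusion.} Perturb $\alpha$ slightly, away from $\gamma$ and $\partial M$, to a nondegenerate form, and perturb $J$ accordingly. The orbit $\gamma$ remains the only contractible orbit of action at most $\mathcal A(\gamma)$. A sequence of planes asymptotic to $\gamma$ can break or bubble only along a contractible orbit of smaller action. There is no such orbit, for the original form or for nearby ones. By compactness and regularity, the perturbed data still have exactly one plane asymptotic to $\gamma$; it is regular, and there are no broken ones.

For reasons of action, $\partial\gamma$ contains no nonconstant monomial in contractible orbits alone. Hence $\partial\gamma=\pm1$ in $\fA^{contr}$.
\end{proof}

\begin{proposition}\label{existence}
If $\xi$ is not universally tight, then it has a pocket, after an isotopy.
\end{proposition}

\begin{proof}
Suppose first that $\xi$ is overtwisted. Take a tubular neighborhood $U$ of a core curve which misses an overtwisted disk. All cooriented plane fields on $U$ are homotopic. So we can homotope $\xi$, near $U$, to a plane field whose restriction to $U$ is one of the invariant models built in Lemma~\ref{pocketform}. By Eliashberg's theorem \cite{El1}, this plane field is homotopic, relative to $U$ and $\partial M$, to an overtwisted contact structure, and that structure is isotopic to $\xi$.

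Now let $\xi$ be tight, and take $V_0\subset\dots\subset V_j$ as in Theorem~\ref{factorization}. We will glue invariant pieces along convex tori whose dividing curves are fibers. The proof of the flexibility theorem \cite{Gi1} is equivariant, so we can give both sides the same invariant characteristic foliation, and the union is then invariant.

We claim that $V_j$ is not universally tight. If it were, it would be invariant by Proposition~\ref{classification}, and then so would $M$, by Theorem~\ref{factorization}(3). Give $\partial M$ an invariant characteristic foliation with meridional ruling curves. A meridian disk which is bounded by a ruling curve and transverse to the fibers is convex, and its dividing set is the zero set. Its diagram is thus symmetric. By Proposition~\ref{classification}, $\xi$ would be universally tight, a contradiction.

Let $i$ be the largest index for which $V_i$ is universally tight. By Theorem~\ref{factorization}(2) and the claim, $1\le i<j$, and so $k_i\geq2$. By Proposition~\ref{classification}, $V_i$ is invariant. Its orbit space is a disk with one cone point, of order $k_i$. The image of the zero set is a single arc, which cuts off a bigon not containing the cone point.

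Consider the two basic slices which could be attached to $V_i$ with the outer slope of $V_{i+1}$. Choose coordinates so that the inner boundary is a perturbation of $\psi=0$ and the fibers of $V_i$ are parallel to $\partial_y$. We may take this boundary to be $\psi=\varepsilon\sin x$. Then the part $\varepsilon\sin x\le\psi\le\psi_0$ of the slice, for small $\psi_0>\varepsilon$, is invariant under $\partial_y$, with $f=\pm\sin\psi$. In its orbit space the zero set is a single arc cutting off a bigon, and the two slices give bigons of opposite signs.

For one of the two slices, this bigon has the same sign as the bigon of $V_i$. The two bigons then fit together to form a disk which misses the cone point, and whose boundary is the whole zero set. So this extension of $V_i$ contains a pocket with $p=k_i$. By Proposition~\ref{vanishing} it has $HC^{contr}=0$, and by Theorem~\ref{main}(1) it is not universally tight. By Theorem~\ref{factorization}(2), exactly one of the two extensions fails to be universally tight, namely $V_{i+1}$. Hence $V_{i+1}$ contains a pocket, which is also a pocket in $M$.
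\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Propositions~\ref{existence} and~\ref{vanishing} give $HC^{contr}=0$. Every unital module over this algebra is zero. For any nondegenerate adapted form, $1$ is exact in $\fA^{contr}$ by Fact~\ref{invariance}. So the differential of some contractible orbit has a nonzero constant term. That orbit has degree $1$, which means $\mu=2$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{algebra}]
Suppose $HC$ is free on homogeneous generators. Choosing cycles which represent them gives a quasi-isomorphism $(HC,0)\to\fA$. Adjoin free generators in pairs $e$, $\partial e$ to make it a surjective quasi-isomorphism $\pi:\mathfrak B\to\fA$. The kernel of $\pi$ is acyclic.

We construct a section $\iota$ of $\pi$ by induction on action. The element $\partial\gamma$ involves only orbits of action less than $\mathcal A(\gamma)$, so $\iota(\partial\gamma)$ is already defined. For a homogeneous lift $x$ of $\gamma$, the cycle $\partial x-\iota(\partial\gamma)$ lies in $\ker\pi$. It therefore equals $\partial x'$ for some homogeneous $x'\in\ker\pi$, and we set $\iota(\gamma)=x-x'$.

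Composing $\iota$ with the map $\mathfrak B\to\Q$ which kills all generators gives a unital morphism $\fA\to\Q$ that preserves classes. It vanishes on $I$, so $HC^{contr}\ne0$. By Theorem~\ref{main}(2), $\xi$ is universally tight.
\end{proof}

\begin{remark}
For $k\ge2$, the quotient of a symmetric diagram is a diagram of $n$ chords with one marked region. This gives the count $\binom{2n}{n}$ stated in the introduction. For every $k$ we have $m_++m_-=n+1$, and the relative Euler class of $\xi_K$ on the meridian disk is
\[
k(m_+-m_-)-\epsilon(k-1).
\]
For $k\geq 2$ this number is congruent to $kn+\epsilon$ modulo $2k$, so it determines $\epsilon$ and $m_\pm$. Thus two universally tight structures on $(M,\Gamma)$ have isomorphic $H_1$-graded cylindrical contact homology exactly when their relative Euler classes agree. In that case their contact homology algebras are isomorphic as well.
\end{remark}

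\begin{thebibliography}{CGHH}

\bibitem[BH]{BH} E. Bao and K. Honda, \emph{Semi-global Kuranishi charts and the definition of contact homology}, Adv. Math. 414 (2023).

\bibitem[Bo]{Bo} F. Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem[CGH]{CGH} V. Colin, P. Ghiggini and K. Honda, \emph{Embedded contact homology and open book decompositions}, arXiv:1008.2734.

\bibitem[CGHH]{CGHH} V. Colin, P. Ghiggini, K. Honda and M. Hutchings, \emph{Sutures and contact homology I}, Geom. Topol. 15 (2011).

\bibitem[CC]{CC} A. Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. 13 (2009).

\bibitem[El1]{El1} Y. Eliashberg, \emph{Classification of overtwisted contact structures on $3$-manifolds}, Invent. Math. 98 (1989).

\bibitem[El2]{El2} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992).

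\bibitem[EGH]{EGH} Y. Eliashberg, A. Givental and H. Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume, Part II (2000).

\bibitem[Fa]{Fa} O. Fabert, \emph{Obstruction bundles over moduli spaces with boundary and the action filtration in symplectic field theory}, Math. Z. 269 (2011).

\bibitem[Gi1]{Gi1} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem[Gi2]{Gi2} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

\bibitem[Gi3]{Gi3} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

\bibitem[Go1]{Go1} R. Golovko, \emph{The embedded contact homology of sutured solid tori}, arXiv:0911.0055.

\bibitem[Go2]{Go2} R. Golovko, \emph{The cylindrical contact homology of universally tight sutured contact solid tori}, arXiv:1006.4073.

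\bibitem[Hof]{Hof} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).

\bibitem[HWZ]{HWZ} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II}, Geom. Funct. Anal. 5 (1995).

\bibitem[Ho1]{Ho1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[Ho2]{Ho2} K. Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000).

\bibitem[Ho3]{Ho3} K. Honda, \emph{Factoring nonrotative $T^2\times I$ layers}, Geom. Topol. 5 (2001).

\bibitem[Lu]{Lu} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier 27 (1977).

\bibitem[Pa]{Pa} J. Pardon, \emph{Contact homology and virtual fundamental cycles}, J. Amer. Math. Soc. 32 (2019).

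\bibitem[Va]{Va} A. Vaugon, \emph{Reeb periodic orbits after a bypass attachment}, arXiv:1212.6145.

\bibitem[We1]{We1} C. Wendl, \emph{Finite energy foliations on overtwisted contact manifolds}, Geom. Topol. 12 (2008).

\bibitem[We2]{We2} C. Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves in dimension four}, Comment. Math. Helv. 85 (2010).

\bibitem[Yau]{Yau} M.-L. Yau, \emph{Vanishing of the contact homology of overtwisted contact $3$-manifolds}, with an appendix by Y. Eliashberg, arXiv:math/0411014.

\bibitem[Yo]{Yo} J. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969).

\end{thebibliography}

\end{document}
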